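\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gam}{\Gamma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Minimal growth rates]{Right-angled Artin groups and minimal growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gam$ be a finite graph. We show that the vertex generators of the right-angled Artin group $A(\gam)$ have the smallest exponential growth rate among all finite generating sets. This computes the minimal growth rate of every right-angled Artin group. The result follows from an inequality valid in every finitely generated group: if the quotients of the rational group algebra by the powers of its augmentation ideal grow at rate $\lambda$, then every generating set has growth rate at least $2\lambda-1$. The classical bound, due to Grigorchuk, is $\lambda$. We also obtain a sharp lower bound for growth in terms of the first two Betti numbers, which strengthens the deficiency bound conjectured by Gromov and proved by Wilson.
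\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which the vertex generators of a right-angled Artin group are extremal among all of its generating sets. The quantity we minimize is the exponential growth rate, and the tools come from group cohomology, linear algebra and polynomial interpolation.

The problem of computing the infimum of the growth rates of a given group, and of deciding whether its natural generators attain it, goes back to Gromov~\cite{Gromov} and to Grigorchuk and de la Harpe~\cite{GH}; see also~\cite[Chapter VII]{Harpe}. Exact values have been found for free groups~\cite{Gromov}, for certain free products, amalgams and Fuchsian groups~\cite{Mann,BT16,Talambutsa}, and for certain Baumslag--Solitar and lamplighter groups~\cite{BT17}. Fujiwara and Sela~\cite{FS} proved that the infimum is attained in every hyperbolic group, by an argument which does not identify a minimizer; see~\cite{FKT} for recent explicit results. We solve the problem for all right-angled Artin groups.

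We now fix notation. Let $G$ be a group with a finite generating set $S$, and let $|g|$ be the word length of $g$ in the letters $S^{\pm1}$. The \emph{growth series} is
\[\gamma_S(t)=\sum_{g\in G}t^{|g|}.\]
The \emph{growth rate} and the \emph{minimal growth rate} are
\[\omega(G,S)=\lim_{r\to\infty}\#\{g:|g|\leq r\}^{1/r},\qquad \omega(G)=\inf_S\omega(G,S).\]
For a nonempty finite simplicial graph $\gam$ with vertex set $V$, the group $A(\gam)$ is generated by $V$, subject to the relations that adjacent vertices commute. We write
\[P_\gam(x)=\sum_{C}(-x)^{|C|},\]
where $C$ ranges over the cliques of $\gam$, including the empty one. Let $\beta(\gam)$ be the reciprocal of the smallest positive root of $P_\gam$.

\subsection{Arbitrary generating sets and the defining graph}
Our main result is the following.

\begin{thm}\label{thm:main}
For every nonempty finite simplicial graph $\gam$, we have
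\[\omega(A(\gam))=\omega(A(\gam),V)=2\beta(\gam)-1.\]
\end{thm}

The best earlier lower bounds known to us are $\beta(\gam)$, which comes from Grigorchuk's inequality~\cite{Grigorchuk,BG}, and $2\alpha-1$, which comes from retracting onto a free group whose rank is the independence number $\alpha$ of $\gam$. The bounds in terms of deficiency~\cite{Wilson} and the first $\ell^2$--Betti number~\cite{LPV} do not exceed $2\alpha-1$ for these groups. These results determine $\omega(A(\gam))$ only when $\beta(\gam)=\alpha$, as happens for direct products of free groups. For the pentagon they give $3.618\ldots$, whereas the true value is $4+\sqrt5=6.236\ldots$.

Theorem~\ref{thm:main} comes from a statement about all groups. Let $I$ be the augmentation ideal of $\Q G$, and set
\[h_G(x)=\sum_{d\geq0}\dim(I^d/I^{d+1})\,x^d,\qquad \lambda(G)=\limsup_{d\to\infty}\big(\dim \Q G/I^{d+1}\big)^{1/d}.\]
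Neither depends on a generating set. Grigorchuk's inequality says that $\omega(G)\geq\lambda(G)$. Its proof uses only positive words in the generators. The next theorem measures what the inverses must add.

\begin{thm}\label{thm:general}
Let $G$ be a group with a finite generating set $S$. For $0<t<1$, we have
\[\gamma_S(t)\ \geq\ h_G\!\left(\frac{2t}{1+t}\right),\]
where both sides take values in $(0,\infty]$. In particular,
\[\omega(G)\geq 2\lambda(G)-1.\]
If the two sides of the first inequality are finite and equal at some $t_0\in(0,1)$, then they are equal on $(0,t_0]$.
\end{thm}

The vertex generators of a right-angled Artin group give equality. They therefore minimize the whole growth series, and they are characterized by doing so.

\begin{thm}\label{thm:rigid}
Let $S$ be a finite generating set of $A(\gam)$ with $1\notin S$. Then $\gamma_S(t)\geq\gamma_V(t)$ for $0<t<1$. If $\gamma_S(t)=\gamma_V(t)<\infty$ for one such $t$, then an automorphism of $A(\gam)$ carries $V^{\pm1}$ onto $S^{\pm1}$.
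\end{thm}

Theorem~\ref{thm:general} also gives a bound in terms of the Betti numbers $b_i(G)=\dim H_i(G,\Q)$.

\begin{cor}\label{cor:betti}
Let $n\geq1$ and $0\leq m\leq n^2/4$ be integers. Every finitely generated group $G$ with $b_1(G)=n$ and $b_2(G)=m$ satisfies
\[\omega(G)\geq n-1+\sqrt{n^2-4m}.\]
For each such pair $(n,m)$, equality holds for some right-angled Artin group.
\end{cor}

Gromov conjectured, and Wilson proved~\cite{Wilson}, that a group with a presentation of deficiency $\delta\geq2$ has $\omega(G)\geq2\delta-1$. Such a group satisfies $n-m\geq\delta$, so Corollary~\ref{cor:betti} applies to it. The resulting bound is at least $2(n-m)-1\geq 2\delta-1$, and it is strictly larger whenever $m>0$.

Our starting point is the cohomology basis graph of Flores, Kahrobaei, Koberda and Le Coz~\cite{FKKL}. They prove that the nonzero cup products in an arbitrary basis of $H^1(A(\gam))$ always contain a copy of $\gam$. Applied to the complement of $\gam$, their theorem shows that $V$ has the smallest sphere of radius two among generating sets of its cardinality; see Lemma~\ref{lem:two}. Our argument resembles theirs in that we work in the given basis, and we force nonvanishing there by cutting a matrix of known rank into disjoint blocks of a simple form. Their matrix is the change of basis, and its blocks have rank one. Our matrix records the values of all polynomial functions on $G$. Its blocks are the cosets of a generator, on which the powers of the dual cohomology class form a Vandermonde matrix. Their expansion of the determinant enters only through their theorem, which we use to identify the minimizers in Theorem~\ref{thm:rigid}.

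We leave the following open.

\begin{quest}
\begin{enumerate}
\item Does $V$ minimize the cardinality of the ball of every radius in $A(\gam)$?
\item Suppose that $\gam$ has at least two vertices and is not a join. Is every generating set of minimal growth rate an automorphic image of $V$, up to inverses and the identity?
\item Is every group for which the first inequality of Theorem~\ref{thm:general} is an identity a right-angled Artin group?
\end{enumerate}
\end{quest}

Section~\ref{sec:background} collects background on polynomial functions, right-angled Artin groups and the cohomology basis graph. The main results are proved in Section~\ref{sec:lines}. Section~\ref{sec:examples} gives explicit values, and examples which show the limits of the statements.

\section{Background}\label{sec:background}

\subsection{Notation and terminology}
Vector spaces are over $\Q$. Throughout, $0<t<1$ and
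\[z=\frac{2t}{1+t}.\]
We have
\begin{equation}\label{eq:z}
0<z<1,\qquad \frac{z}{1-z}=\frac{2t}{1-t},\qquad z^2<t,
\end{equation}
the last because $4t<(1+t)^2$. We use the convention $z^\infty=0$.

In order to follow the case of equality, we compare real-valued functions on an interval $(0,t_0]$ by writing $f\preceq g$ if either $f=g$ everywhere or $f<g$ everywhere. This relation is transitive. It is preserved by convergent sums, by adding a function to both sides, and by multiplying both sides by a positive function. A coefficientwise inequality between convergent power series in $z$ implies the relation $\preceq$ between their sums.

\subsection{Polynomial functions on groups}
Let $G$ be finitely generated. A function $f\colon G\to\Q$ is \emph{polynomial of degree at most $d$} if its linear extension to $\Q G$ vanishes on $I^{d+1}$; see~\cite{Passi}. These functions form a space $\cP_d$ of dimension $\dim\Q G/I^{d+1}<\infty$. We set $\cP_d=0$ for $d<0$. For $g\in G$, let
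\[(\Delta_gf)(x)=f(gx)-f(x).\]
Since $I^{d+1}=\sum_g(g-1)I^d$, for $d\geq 0$ we have $f\in\cP_d$ if and only if $\Delta_gf\in\cP_{d-1}$ for all $g$. We regard classes in $H^1(G,\Q)$ as homomorphisms $G\to\Q$.

\begin{lem}\label{lem:poly}
\begin{enumerate}
\item If $\xi\in H^1(G,\Q)$ and $f\in\cP_d$, then the pointwise product $\xi f$ lies in $\cP_{d+1}$.
\item Suppose that the classes of $s_1,\ldots,s_n\in G$ span $H_1(G,\Q)$. If $f\in\cP_d$ vanishes on all positive words of length at most $d$ in $s_1,\ldots,s_n$, then $f=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows by induction on $d$ from the identity
\[\Delta_g(\xi f)=\xi\,\Delta_gf+\xi(g)(f+\Delta_gf).\]
For the second, the elements $s_i-1$ span $I/I^2\cong H_1(G,\Q)$. Hence the products of at most $d$ of them span $\Q G/I^{d+1}$. Each such product is a linear combination of positive words of length at most $d$.
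\end{proof}

\subsection{Two series attached to a right-angled Artin group}
The following formulas are known.

\begin{lem}\label{lem:series}
We have $h_{A(\gam)}(x)=1/P_\gam(x)$ and $\gamma_V(t)=1/P_\gam(2t/(1+t))$ as power series. Consequently $\lambda(A(\gam))=\beta(\gam)$ and $\omega(A(\gam),V)=2\beta(\gam)-1$, and $\gamma_V(t)=h_{A(\gam)}(z)$ for all $0<t<1$.
\end{lem}

\begin{proof}
Let $U$ be the graded algebra with generators $x_v$ for $v\in V$, and with relations $x_ux_v=x_vx_u$ for adjacent $u$ and $v$. The assignment $x_v\mapsto v-1$ defines a homomorphism $U\to\bigoplus_d I^d/I^{d+1}$. The Magnus map $v\mapsto1+x_v$, with values in the completion of $U$, induces its inverse; cf.~\cite{DK}. The Hilbert series of $U$ is $1/P_\gam(x)$ by the formula of Cartier and Foata~\cite{CF}.

By a theorem of Chiswell~\cite{Chiswell}, a graph product of groups with growth series $\gamma_v$ has growth series $\gamma$ given by
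\[\frac1\gamma=\sum_C\prod_{v\in C}\Big(\frac1{\gamma_v}-1\Big),\]
the sum being over cliques. In our case $\gamma_v=(1+t)/(1-t)$, so that $1/\gamma_v-1=-z$. This gives the second formula.

Both series have positive integer coefficients. By Pringsheim's theorem, the radius of convergence of each is its smallest positive pole. These poles are $1/\beta(\gam)\leq 1$ and $1/(2\beta(\gam)-1)$, and the series diverge there. The remaining claims follow.
\end{proof}

\subsection{The cohomology basis graph}
Let $\Lambda$ be a graph with vertices $v_1,\ldots,v_n$, and let $(a_i^j)$ be an invertible $n\times n$ matrix. The classes $w_i=\sum_ja_i^jv_j^*$ form a basis of $H^1(A(\Lambda),\Q)$. The \emph{cohomology basis graph} joins $w_i$ to $w_j$ when $w_i\smile w_j\neq0$. This happens exactly when $a_i^ka_j^\ell\neq a_i^\ell a_j^k$ for some edge $\{v_k,v_\ell\}$ of $\Lambda$.

\begin{thm}[{\cite[Theorem 1.1]{FKKL}}]\label{thm:FKKL}
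The basis can be reordered so that $w_i\smile w_j\neq0$ for every edge $\{v_i,v_j\}$ of $\Lambda$.
\end{thm}

\section{Lines and the proof of the main results}\label{sec:lines}

We compare the size of a subset of $G$ with the size of the space of polynomial functions which it supports. The comparison is made on products of cyclic subgroups, one factor at a time. The passage to leading coefficients in Lemma~\ref{lem:step} is modelled on the usual proof of the Schwartz--Zippel lemma~\cite{Schwartz}. A product of cyclic subgroups need not be a Cartesian product, and Lemma~\ref{lem:constant} deals with this.

\subsection{Lines and admissible sets}
In this subsection we fix $G$, $S$, and a number $t_0\in(0,1)$ with $\gamma_S(t_0)<\infty$. Functions of $t$ are considered on $(0,t_0]$. For $Y\subseteq G$, put
\[\mu(Y)=\sum_{g\in Y}t^{|g|}<\infty.\]
If $s\in S$ has infinite order, an \emph{$s$--line} is a coset $\langle s\rangle g$. The lengths of two consecutive points $s^ag$ and $s^{a+1}g$ of a line differ by at most one.

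\begin{lem}\label{lem:line}
Let $c$ be an $s$--line, and let $R\subseteq c$ have cardinality $r\in\{0,1,\ldots,\infty\}$. Then
\[z^r\mu(c)\preceq\mu(c\setminus R).\]
Equivalently, $\mu(R)\preceq(1-z^r)\mu(c)$.
\end{lem}

\begin{proof}
This is clear for $r=0$ and $r=\infty$. If $R=\{g\}$, then $|s^ag|\leq|g|+|a|$ and~\eqref{eq:z} give
\[\mu(c\setminus R)\succeq\sum_{a\neq0}t^{|g|+|a|}=\frac{z}{1-z}\,\mu(R),\]
which rearranges to the claim.

Now let $2\leq r<\infty$. List the lengths of the points of $c$, with multiplicity, as $\ell_0\leq\ell_1\leq\cdots$. The points of length at most $\ell_i$ form a finite subset of $c$ with at least $i+1$ elements. The two points just beyond its two extremes have length at most $\ell_i+1$. Therefore $\ell_{i+2}\leq\ell_i+1$. Setting $\tau_j=\sum_{i\geq j}t^{\ell_i}$, we obtain
\[\tau_{j+2}\geq t\,\tau_j>z^2\tau_j.\]
The case of one point gives $\tau_1\geq z\tau_0$. Hence $\mu(c\setminus R)\geq\tau_r>z^r\tau_0=z^r\mu(c)$ for every $t$.
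\end{proof}

For $X\subseteq G$, let $\cP_d(X)$ be the space of restrictions to $X$ of functions in $\cP_d$, and let $\cP(X)=\bigcup_d\cP_d(X)$. For a subspace $\Phi\subseteq\cP(X)$, we write
\[\Phi_d=\Phi\cap\cP_d(X),\qquad \nu(\Phi)=(1-z)\sum_{d\geq0}\dim(\Phi_d)\,z^d.\]
With this normalization, $\nu(\cP(G))=h_G(z)$.

For $Y\subseteq X$, let $\cP(X,Y)$ consist of the functions in $\cP(X)$ which vanish on $X\setminus Y$. We call $X$ \emph{admissible} if for every $Y\subseteq X$ the function $\nu(\cP(X,Y))$ is finite and
\[D(X,Y):=\mu(Y)-\nu(\cP(X,Y))\succeq0.\]
The set $\{1\}$ is admissible, and $D(\{1\},\{1\})=0$.

For the next two lemmas, we fix an admissible set $X$, a generator $s\in S$, and a class $\xi\in H^1(G,\Q)$ with $\xi(s)=1$. Then $s$ has infinite order, and $\xi$ is injective on each $s$--line. Let $\cL$ be the set of $s$--lines which meet $X$. These lines partition the set
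\[X^+=\langle s\rangle X.\]
For $\cC\subseteq\cL$, let $\Psi(\cC)\subseteq\cP(X^+)$ be the space of functions which are constant on each line, and zero on the lines outside $\cC$. We write $\mu(\cC)=\sum_{c\in\cC}\mu(c)$, and we let $X_\cC$ be the set of points of $X$ which lie on a line of $\cC$.

\begin{lem}\label{lem:constant}
For every $\cC\subseteq\cL$, the function
\[\varepsilon(\cC):=(1-z)\mu(\cC)-\nu(\Psi(\cC))\]
is finite, and $\varepsilon(\cC)\succeq(1-z)D(X,X_\cC)\succeq0$.
\end{lem}

\begin{proof}
For $c\in\cL$, let $j(c)=|X\cap c|\in\{1,2,\ldots,\infty\}$. For an integer $i\geq0$, let
\[\cC_i=\{c\in\cC: j(c)\leq i\}.\]
Note that $\cC_0=\emptyset$.

Fix $d$. For $0\leq i\leq d$, choose a complement $W_i$ to $\Psi(\cC_i)_{d-i}$ in $\Psi(\cC)_{d-i}$. By Lemma~\ref{lem:poly}(1), there is a linear map
\[W_0\oplus\cdots\oplus W_d\longrightarrow\cP(X,X_\cC)_d,\qquad (\phi_0,\ldots,\phi_d)\longmapsto\sum_i\xi^i\phi_i\Big|_X.\]
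We claim that it is injective. Given a nonzero tuple, let $i$ be the largest index with $\phi_i\neq0$. Since $\phi_i\notin\Psi(\cC_i)$, there is a line $c$ with $j(c)>i$ on which $\phi_i$ is nonzero. All the functions $\phi_k$ are constant on $c$, so the sum restricts on $c$ to a polynomial in $\xi$ of degree exactly $i$. As $\xi$ takes more than $i$ values on $X\cap c$, the sum does not vanish on $X$. This proves the claim, and so
\[\sum_{i=0}^d\big(\dim\Psi(\cC)_{d-i}-\dim\Psi(\cC_i)_{d-i}\big)\leq\dim\cP(X,X_\cC)_d.\]

The term $i=0$ alone shows that $\nu(\Psi(\cC))\leq\mu(G)$ for every $\cC$. Thus $\varepsilon(\cC)$ is finite, and all the series below converge. Multiplying by $(1-z)z^d$ and summing over $d$ gives
\[\sum_{i\geq0}z^i\big(\nu(\Psi(\cC))-\nu(\Psi(\cC_i))\big)\preceq\nu(\cP(X,X_\cC)).\]
On the other hand, Lemma~\ref{lem:line} with $R=X\cap c$ gives
\[\mu(X_\cC)\preceq\sum_{c\in\cC}\big(1-z^{j(c)}\big)\mu(c)=(1-z)\sum_{i\geq0}z^i\big(\mu(\cC)-\mu(\cC_i)\big).\]
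Combining the last two relations, we obtain
\begin{equation}\label{eq:rec}
\sum_{i\geq0}z^i\big(\varepsilon(\cC)-\varepsilon(\cC_i)\big)\succeq D(X,X_\cC)\succeq0.
\end{equation}

We next show, by induction on the integer $J$, that $\varepsilon(\cC)\succeq0$ whenever $\cC=\cC_J$. If $J=0$ then $\cC$ is empty and $\varepsilon(\cC)=0$. If $J\geq1$, the terms of~\eqref{eq:rec} with $i\geq J$ vanish, and hence
\[(1+z+\cdots+z^{J-1})\,\varepsilon(\cC)\succeq\sum_{i<J}z^i\varepsilon(\cC_i)\succeq0.\]

Finally, let $\cC$ be arbitrary. We now know that $\varepsilon(\cC_i)\succeq0$ for all $i$. So~\eqref{eq:rec} yields $\varepsilon(\cC)/(1-z)\succeq D(X,X_\cC)$.
\end{proof}

\begin{lem}\label{lem:step}
The set $X^+$ is admissible, and $D(X^+,X^+)\succeq D(X,X)$.
\end{lem}

\begin{proof}
Let $Y\subseteq X^+$ and $\Phi=\cP(X^+,Y)$. For $c\in\cL$, put $r(c)=|c\setminus Y|$. For an integer $e\geq0$, put
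\[\cE_e=\{c\in\cL:r(c)\leq e\}.\]
Since $sX^+=X^+$, the operator $\Delta=\Delta_s$ acts on functions on $X^+$, and it maps $\cP_d(X^+)$ into $\cP_{d-1}(X^+)$. The subspaces $\Phi_d^e=\Phi_d\cap\ker\Delta^{e+1}$ therefore form a filtration
\[0=\Phi_d^{-1}\subseteq\Phi_d^0\subseteq\cdots\subseteq\Phi_d^d=\Phi_d.\]

Let $f\in\Phi_d^e$. On each line $c=\langle s\rangle g$ of $\cL$, the function $a\mapsto f(s^ag)$ is an ordinary polynomial of degree at most $e$, so $\Delta^ef$ is constant on $c$. If $c\notin\cE_e$, this polynomial has more than $e$ zeros and vanishes identically. Thus $\Delta^e$ maps $\Phi_d^e$ into $\Psi(\cE_e)_{d-e}$, with kernel $\Phi_d^{e-1}$. It follows that
\[\dim\Phi_d\leq\sum_{e=0}^d\dim\Psi(\cE_e)_{d-e}.\]
Hence $\nu(\Phi)$ is finite, and
\[\nu(\Phi)\preceq\sum_{e\geq0}z^e\nu(\Psi(\cE_e)).\]
By Lemma~\ref{lem:line} with $R=c\setminus Y$, we also have
\[\mu(Y)\succeq\sum_{c\in\cL}z^{r(c)}\mu(c)=(1-z)\sum_{e\geq0}z^e\mu(\cE_e).\]
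Lemma~\ref{lem:constant} now gives
\[D(X^+,Y)\succeq\sum_{e\geq0}z^e\varepsilon(\cE_e)\succeq0,\]
so $X^+$ is admissible. If $Y=X^+$ then $\cE_e=\cL$ for every $e$, and the middle expression is $\varepsilon(\cL)/(1-z)\succeq D(X,X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first inequality is trivial where $\gamma_S$ is infinite, so fix $t_0$ with $\gamma_S(t_0)<\infty$. If $H_1(G,\Q)=0$, then $I=I^2$ and $h_G(z)=1\preceq\gamma_S(t)$.

Otherwise, choose $s_1,\ldots,s_n\in S$ whose classes form a basis of $H_1(G,\Q)$, and let $\xi_1,\ldots,\xi_n$ be the dual basis of $H^1(G,\Q)$. Reading the indices of the generators modulo $n$, define
\[X_0=\{1\},\qquad X_k=\langle s_k\rangle X_{k-1}.\]
These sets increase to the subgroup $K=\langle s_1,\ldots,s_n\rangle$. By Lemma~\ref{lem:step}, each $X_k$ is admissible, and the functions $D_k=\mu(X_k)-\nu(\cP(X_k))$ satisfy
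\[0=D_0\preceq D_1\preceq D_2\preceq\cdots.\]
For fixed $d$, the dimension of $\cP_d(X_k)$ is nondecreasing in $k$. By Lemma~\ref{lem:poly}(2), it equals $\dim\cP_d$ for large $k$. Monotone convergence gives $\nu(\cP(X_k))\to h_G(z)$ and $\mu(X_k)\to\mu(K)$. Thus $h_G(z)$ is finite, and
\[\gamma_S(t)-h_G(z)=\mu(G\setminus K)+\sum_{k\geq0}(D_{k+1}-D_k)\succeq0\]
on $(0,t_0]$. This proves the first inequality and the assertion about equality.

If $t<1/\omega(G,S)$, then $\gamma_S(t)$ is finite, and hence so is $h_G(z)$. This forces $z\leq1/\lambda(G)$, which is equivalent to $t\leq1/(2\lambda(G)-1)$. Therefore $\omega(G,S)\geq2\lambda(G)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:general} and Lemma~\ref{lem:series}, we have
\[\omega(A(\gam))\geq2\beta(\gam)-1=\omega(A(\gam),V)\geq\omega(A(\gam)).\qedhere\]
\end{proof}

\subsection{The case of equality}
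Write $V=\{v_1,\ldots,v_n\}$. For a generating set $S$ of $A(\gam)$, let $e(S)$ be the number of unordered pairs of distinct commuting elements of $S$. Thus $e(V)$ is the number of edges of $\gam$.

\begin{lem}\label{lem:two}
Let $S$ be a generating set of $A(\gam)$ with $n$ elements.
\begin{enumerate}
\item The sphere of radius two has $2n(2n-1)-4e(S)$ elements.
\item One can write $S=\{s_1,\ldots,s_n\}$ so that $v_i$ and $v_j$ are adjacent whenever $i\neq j$ and $s_i$ commutes with $s_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $S$ maps to a basis of $H_1(A(\gam),\Z)\cong\Z^n$. So each of the $2n(2n-1)$ reduced words of length two represents an element of length two, and its homology class determines its letters up to order. The only coincidences are therefore $s^as'^b=s'^bs^a$, where $a,b=\pm1$ and where $s,s'\in S$ are distinct and commute. This proves (1).

For (2), let $a_i^j$ be the exponent sum of $v_j$ in $s_i$. The matrix $(a_i^j)$ is invertible. Apply Theorem~\ref{thm:FKKL} to the complement of $\gam$, and reorder $S$ accordingly. If $v_i$ and $v_j$ are distinct and nonadjacent in $\gam$, there are nonadjacent vertices $v_k$ and $v_\ell$ with $a_i^ka_j^\ell\neq a_i^\ell a_j^k$. Under the retraction onto the free group $\langle v_k,v_\ell\rangle$, the images of $s_i$ and $s_j$ are independent in homology. Commuting elements of a free group lie in a cyclic subgroup, so $s_i$ and $s_j$ do not commute.
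\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The inequality follows from Theorem~\ref{thm:general} and Lemma~\ref{lem:series}. If the two sides are finite and equal at one point, then they agree on an interval, so $\gamma_S=\gamma_V$ as power series.

The group $A(\gam)$ is torsion-free, so we may assume that $S\cap S^{-1}=\emptyset$ without changing $S^{\pm1}$. The coefficients of $t$ give $|S|=n$. By Lemma~\ref{lem:two}(1), the coefficients of $t^2$ give $e(S)=e(V)$. In the ordering of Lemma~\ref{lem:two}(2), it follows that $s_i$ commutes with $s_j$ for every edge $\{v_i,v_j\}$ of $\gam$. Thus $v_i\mapsto s_i$ defines a surjective endomorphism of $A(\gam)$. This group is finitely generated and residually nilpotent~\cite{DK}, hence Hopfian, and so the endomorphism is an automorphism.
\end{proof}

\subsection{A bound in terms of Betti numbers}
To deduce Corollary~\ref{cor:betti}, we bound $\lambda(G)$ by the Golod--Shafarevich inequality~\cite{GS}. We include the standard argument in the homological form that we need.

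\begin{proof}[Proof of Corollary~\ref{cor:betti}]
Let $M_d=\Q G/I^d$, let $g_d=\dim I^d/I^{d+1}$, and let $c_d=g_0+\cdots+g_d$, with $c_{-1}=0$. The exact sequence $0\to I^{d+1}\to\Q G\to M_{d+1}\to0$ shows that $H_1(G,M_{d+1})\cong I^{d+1}/I^{d+2}$. The kernel of $M_{d+1}\to M_d$ is a trivial module of dimension $g_d$. So there is an exact sequence
\[H_2(G,\Q)^{g_d}\to H_2(G,M_{d+1})\to H_2(G,M_d)\xrightarrow{\delta_d}H_1(G,\Q)^{g_d}\to H_1(G,M_{d+1}).\]
Let $u_d=\dim H_2(G,M_d)$, and let $r_d$ be the rank of $\delta_d$. Then $u_0=0$, and
\[r_d\leq u_d,\qquad u_{d+1}\leq u_d-r_d+mg_d,\qquad g_{d+1}\geq ng_d-r_d.\]
The first two inequalities give $r_0+\cdots+r_d\leq mc_{d-1}$. Summing the third, we obtain
\[c_{d+1}\geq1+nc_d-mc_{d-1}.\]
Let $a\geq b\geq0$ be the roots of $x^2-nx+m$. Then $c_{d+1}-bc_d\geq a(c_d-bc_{d-1})$, and so $c_d\geq a^d$. Hence $\lambda(G)\geq a$, and Theorem~\ref{thm:general} gives
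\[\omega(G)\geq2a-1=n-1+\sqrt{n^2-4m}.\]

Since $m\leq n^2/4$, there is a bipartite graph $\gam$ with $n$ vertices and $m$ edges. The group $A(\gam)$ has $b_1=n$ and $b_2=m$. Moreover $P_\gam(x)=1-nx+mx^2$, so $\beta(\gam)=a$. Equality holds for this group by Theorem~\ref{thm:main}.
\end{proof}

\section{Some examples}\label{sec:examples}

We begin with explicit values.

\begin{ex}
If $\gam$ has $n$ vertices, $m$ edges and no triangles, then
\[\omega(A(\gam))=n-1+\sqrt{n^2-4m}.\]
Thus $\omega(\Z^2*\Z)=2+\sqrt5$. A tree with $n\geq2$ vertices gives $2n-3$, and a cycle of length $n\geq4$ gives $n-1+\sqrt{n^2-4n}$.
\end{ex}

\begin{ex}
Let $G$ be the group of a link in $S^3$ with $n\geq2$ components. Then $b_1(G)=n$ and $b_2(G)\leq n-1$, so $\omega(G)\geq2n-3$ by Corollary~\ref{cor:betti}. Equality holds for an unknot together with $n-1$ of its meridians, whose group is $F_{n-1}\times\Z$.
\end{ex}

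One might hope to prove Theorem~\ref{thm:main} by mapping an arbitrary generating set onto the vertices, since epimorphisms do not increase growth. Such a map need not exist.

\begin{ex}
Let $G=\langle a,b,c\mid[a,b]=1\rangle$ and $S=\{ac,b,c\}$. No two elements of $S$ commute. An endomorphism carrying $S^{\pm1}$ onto $\{a,b,c\}^{\pm1}$ would be an automorphism, since $G$ is Hopfian, and this is impossible. Here the sphere of radius two has $30$ elements, against $26$ for the vertex generators.
\end{ex}

The last two examples concern the hypotheses of Theorems~\ref{thm:general} and~\ref{thm:rigid}.

\begin{ex}
The field $\Q$ cannot be replaced by an arbitrary field, although this is possible in Grigorchuk's inequality. The group $G=\Z/2*\Z/2*\Z/2$ has growth rate $2$ with respect to its three standard involutions. Its group algebra over $\mathbb F_2$ is $\mathbb F_2\langle x_1,x_2,x_3\rangle/(x_1^2,x_2^2,x_3^2)$, in which $\dim I^d/I^{d+1}=3\cdot2^{d-1}$ for $d\geq1$. The analogue of Theorem~\ref{thm:general} would give $\omega(G)\geq3$. Characteristic zero is used in Lemmas~\ref{lem:constant} and~\ref{lem:step}, where distinct points of a line must give distinct elements of the field.
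\end{ex}

\begin{ex}
In Theorem~\ref{thm:rigid}, equality of growth rates would not suffice. In $F(a,b)\times\langle c\rangle$, the generating set $\{a,b,c,c^2\}$ has the minimal growth rate $3$, and it is not an automorphic image of the vertex set.
\end{ex}

\end{document}
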